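\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Coro}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\theoremstyle{remark}
\newtheorem*{Not}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\concept}[1]{\textbf{#1}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title[PUCs with an invariant measure on all sets]{Partitions of $\RR^3$ into unit circles with an invariant measure on all sets}
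\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZF$ that there is a partition of $\RR^3$ into unit circles (PUC) whenever the reals of some inner model of $\ZFC+\CH$ are nonnull or nonmeager. We deduce that a PUC can exist in a model of $\ZF+\DC$ in which Lebesgue measure extends to a countably additive, isometry-invariant measure on all subsets of $\RR^3$. This partition is coanalytic and universally measurable. The same criterion yields Fatalini's theorems that a PUC exists in the Cohen model and in a model of $\DC$ whose reals cannot be well-ordered, and it does so without forcing the partition.
\end{abstract}

\maketitle

\section{Introduction}

Conway and Croft \cite{CC} obtained a partition of $\RR^3$ into unit circles (\concept{PUC}) by recursion along a well-ordering of the reals. For this reason PUCs are often listed among the paradoxical sets, next to Vitali sets, Hamel bases and the Banach--Tarski decomposition. Fatalini \cite{Fat} proved that the well-ordering cannot be recovered from the partition: there is a PUC in a model of $\ZF+\DC+\neg\mathsf{WO}(\RR)$, and there is one in the Cohen--Halpern--L\'evy model.

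The other three objects are paradoxical in a precise sense. Each of them rules out a countably additive, isometry-invariant extension of Lebesgue measure to all sets. This suggests two questions.

\begin{question}\label{q:choice}
How much of a well-ordering of the reals does the construction of a PUC need?
\end{question}

\begin{question}\label{q:measure}
Does a PUC rule out an invariant extension of Lebesgue measure to all sets?
\end{question}

Regarding Question \ref{q:choice}, we show that it is enough to have a suitable well-ordering of a set which is not negligible. The remaining reals can be arbitrary.

\begin{mainthm}[$\ZF$; see Corollary \ref{cor:inner}]\label{main:zf}
Let $M$ be an inner model of $\ZFC+\CH$. If the set of reals of $M$ is not null, or is not meager, then there is a partition of $\RR^3$ into unit circles.
\end{mainthm}

The resulting partitions are quite regular. Call a PUC \concept{universally measurable} if, for every $\sigma$-finite Borel measure $\mu$ on $\RR^3$, some Borel subfamily of it covers $\mu$-almost every point. The map sending each point to its circle is then measurable for all these measures.

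\begin{mainthm}[see Corollary \ref{cor:CH} and Proposition \ref{prop:coan}]\label{main:reg}
In $\ZFC$, if there is a nonnull set of reals of size $\aleph_1$, then there is a universally measurable PUC. In $\ZF+\DC$, if the constructible reals are not null or not meager, then there is a coanalytic PUC.
\end{mainthm}

Our main application answers Question \ref{q:measure} in the negative.

\begin{mainthm}[see Theorem \ref{th:model}]\label{main:model}
If $\ZF$ is consistent, then so is $\ZF+\DC+V=L(\RR)$ together with the following statements.
\begin{enumerate}
\item There is a coanalytic, universally measurable partition of $\RR^3$ into unit circles.
\item For every $d$, Lebesgue measure extends to a countably additive, isometry-invariant measure on all subsets of $\RR^d$.
\end{enumerate}
\end{mainthm}

This strengthens \cite[Theorem 2]{Fat}. Besides having no well-ordering of the reals, our model has no Vitali set, no Hamel basis, no nonprincipal ultrafilter on $\omega$ and no Banach--Tarski decomposition, and the Hahn--Banach theorem fails in it. In Section \ref{sec:cohen} we derive both \cite[Theorem 2]{Fat} and \cite[Theorem 3]{Fat} from the category case of Theorem \ref{main:zf}.

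We do not decide whether $\ZF$ alone proves that a PUC exists, nor Hamkins's question \cite{Ham} whether a PUC can be Borel. We also leave open whether a PUC can exist when all sets are Lebesgue measurable. The measure in our model is a proper extension of Lebesgue measure.

\subsection{Earlier work on PUCs}

Szulkin \cite{Szu} gave an explicit partition of $\RR^3$ into circles of varying radii. Asimov, Frick, Harrison and Pegden \cite{AFHP} studied fibrations of open sets by unit spheres, including an explicit fibration of an open subset of $\RR^3$ by unit circles. A longer survey can be found in \cite[Section 1.1]{Fat}.

The closest work to ours is \cite{Fat}. There the partition is assembled from partitions of the space of intermediate Cohen extensions, and algebraic independence keeps circles from different extensions apart. It is also shown there that $V=L$ gives a coanalytic PUC and that every analytic PUC is Borel \cite[Section 4.1]{Fat}. So replacing ``coanalytic'' by ``analytic'' in our theorems would produce a Borel PUC.

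\subsection{The method and its sources}

We keep circles apart by means of Nikodym sets, which are small planar sets containing a punctured segment through every point. They go back to Nikodym \cite{Nik}; see also Davies \cite{Dav} and Falconer \cite{Fal}. Related families of disjoint segments in $\RR^3$ were built by Larman \cite{Lar} and by Ambrosio, Kirchheim and Pratelli \cite{AKP}.

We first pass to a family of unit circles whose intersections are governed by a linear equation. Then we attach to each real $r$ a set $G_r$ of points, so that every point lies in $G_r$ for most $r$. In a Borel way, a point can choose a circle which avoids, except at the point itself, all circles chosen with the help of any one of countably many given reals. An increasing chain of countable sets of reals and a parity argument then produce the partition.

The coanalytic bound uses the idea, familiar from Miller \cite{Mil}, of coding a level of $L$ into each object. The model of Theorem \ref{main:model} and its measure are due to Solovay; see Sacks \cite{Sac}. What is new is that this model contains a PUC.

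\section{Preliminaries}

We work in $\ZF$ unless we say otherwise. The reals of a model are its elements of $2^\omega$, a space which carries the coin-tossing measure. A set is \emph{meager} if it is covered by a sequence of closed nowhere dense sets, and \emph{null} if it is contained in open sets of arbitrarily small measure. Until Section \ref{sec:main} we only take measures of open sets and of compact sets, which requires no choice.

\begin{Def}
A set $W\subseteq 2^\omega$ is \concept{small} if it is covered by a sequence of closed null sets.
\end{Def}

A small set is meager. It is also null, because we can cover the $n$-th closed set by the first suitable clopen set of measure less than $\eps2^{-n}$.

\begin{Not}
Let $e(\theta)=(\cos\theta,\sin\theta)$ and $\TT=\RR^2/\ZZ^2$. We identify subsets of $\TT$ with $\ZZ^2$-periodic subsets of $\RR^2$, and write $|K|$ for the measure of $K$ in $\TT$. A \emph{polygon} is a subset of $\TT$ which is a finite union of closed squares with rational vertices. We let $\tau\colon2^\omega\to\TT$ read the even and the odd digits of its argument as two binary expansions. This map is continuous and measure preserving.
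\end{Not}

The following finite version of Nikodym's construction is classical in substance. We prove it in the Appendix.

\begin{Lema}\label{lem:nikodym}
Let $E\subseteq S^1$ be a nondegenerate arc, $m\geq1$ and $\eta>0$. There is a compact $K\subseteq\TT$ with $|K|<\eta$ such that for every $z\in\RR^2$ there is $v\in E$ with
\[ z+\lambda v\in K\qquad\text{whenever } 1/m\leq|\lambda|\leq m. \]
\end{Lema}

We will use it in this form.

\begin{Lema}\label{lem:step}
Let $D\subseteq S^1$ be finite and let $\eps,\rho,\eta\in(0,1]$. There are a polygon $N$ with $|N|<\eta$ and a number $\delta>0$ with the following property. For all points $z_d\in\RR^2$ $(d\in D)$, every closed interval $I\subseteq[0,1]$ of length $\eps$ has a closed subinterval $J$ of length $\delta$ such that
\[ z_d+\lambda(e(\varphi)-d)\in N\qquad\text{whenever } d\in D,\ \varphi\in J \text{ and } \rho\leq|\lambda|\leq2. \]
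\end{Lema}

\begin{proof}
Assume first that $D=\{d\}$. Take nondegenerate closed intervals $I_1,\dots,I_q\subseteq[0,1]$ with $d\notin e[I_j]$, such that the middle third of every subinterval of $[0,1]$ of length $\eps$ contains one of them. There is $c>0$ such that $c\leq\|e(\varphi)-d\|\leq2$ on all the $I_j$. As $\varphi$ runs through $I_j$, the direction of $e(\varphi)-d$ runs through a nondegenerate arc $E_j$.

Fix $m\geq4$ with $1/m\leq c\rho$, and let $K_j$ be given by Lemma \ref{lem:nikodym} for $E_j$, $m$ and $\eta/q$. By compactness there are a positive $\delta\leq\eps/3$ and a polygon $N$ with $|N|<\eta$ which contains the closed $2\delta$-neighborhood of $\bigcup_jK_j$.

Given $z_d$ and $I$, take $I_j$ in the middle third of $I$. There is $\varphi_0\in I_j$ such that $z_d+\lambda(e(\varphi_0)-d)\in K_j$ for $\rho\leq|\lambda|\leq2$. The interval $J=[\varphi_0,\varphi_0+\delta]$ works, since $\|\lambda(e(\varphi)-e(\varphi_0))\|\leq2\delta$ for $\varphi\in J$.

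For general $D$, treat its elements one after another with the measure bound $\eta/\#D$. Use the $\delta$ of each step as the $\eps$ of the next, and take the union of the polygons.
\end{proof}

In Section \ref{sec:main} we use two theorems of descriptive set theory, both provable in $\ZF+\DC$.

\begin{Teo}[{\cite[15.1, 15.2 and 18.11]{Kec}}]\label{th:dst}
Let $Y$ and $Z$ be standard Borel spaces.
\begin{enumerate}
\item A Borel injection $Y\to Z$ is a Borel isomorphism onto a Borel set. In particular, it maps Borel sets to Borel sets and coanalytic sets to coanalytic sets.
\item If $R\subseteq Y\times Z$ is Borel, then the set of $y$ for which there is exactly one $z$ with $(y,z)\in R$ is coanalytic.
\end{enumerate}
\end{Teo}

Finally, let $\mathbf B$ be the measure algebra of $2^{\omega_1}$, and let $\mathbf C(\kappa)$ add $\kappa$ Cohen reals with finite support. We need the following standard facts; see \cite{Kun,BJ}.

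\begin{Teo}\label{th:forcing}
\leavevmode
\begin{enumerate}
\item The reals of $L$ are not meager in any $\mathbf C(\kappa)$-generic extension of $L$, and they are not null in any $\mathbf B$-generic extension of $L$.
\item $\mathbf B$ is weakly homogeneous. If $g$ is $\mathbf B$-generic over $L$ and $b\in L[g]$ is a real, then $L[g]$ is a generic extension of $L[b]$ by $\mathbf B^{L[b]}$.
\end{enumerate}
\end{Teo}

For the last assertion, recall that a name for $b$ generates a separable complete subalgebra $\mathbf A$ of $\mathbf B$. By the relative form of Maharam's theorem, $\mathbf B$ is isomorphic over $\mathbf A$ to the measure product of $\mathbf A$ and $\mathbf B$ \cite[\S333]{Fre}. The product theorem for random forcing \cite[552P]{Fre} then applies.

\section{General setup}\label{sec:setup}

\subsection{Arches}

Let $S=\RR^2\times[0,2]$. For $x=(p_x,h_x)\in S$, let $\ell_x=0$ if $h_x\leq1$ and $\ell_x=2$ otherwise. Put
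\[ t_x=\sqrt{1-(h_x-\ell_x)^2}\in[0,1]. \]

\begin{Def}
For $x\in S$ and $v\in S^1$, let
\[ C(x,v)=\Bigl\{\bigl(p_x+(s-t_x)v,\ \ell_x\pm\sqrt{1-s^2}\bigr): -1\leq s\leq1\Bigr\}. \]
This is a vertical unit circle with center $(p_x-t_xv,\ell_x)$. The closed semicircle $A(x,v)=C(x,v)\cap S$ is called an \concept{arch}.
\end{Def}

Each value of the parameter $s$ gives exactly one point $z$ of the arch, and this point satisfies $t_z=|s|$. The value $s=t_x$ gives $x$.

Define $\pi\colon\RR^3\to S$ by $\pi(p,h)=(p,\dist(h,4\ZZ))$. Then
\begin{equation}\label{eq:unfold}
\pi^{-1}[A(x,v)]=\bigcup_{j\in\ZZ}\bigl(C(x,v)+(0,0,4j)\bigr),
\end{equation}
and the circles on the right are pairwise disjoint. Hence every partition of $S$ into arches gives a PUC.

\begin{Lema}\label{lem:linear}
Suppose that $A(x,v)$ and $A(y,w)$ have a common point other than $y$. Then there are $d\in\{v,-v\}$ and $\lambda$ with $0<|\lambda|\leq2$ such that
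\begin{equation}\label{eq:linear}
p_x-t_xv=p_y-t_yd+\lambda(w-d).
\end{equation}
\end{Lema}

\begin{proof}
Let the common point $z$ have parameter $s'$ on $A(x,v)$ and parameter $s$ on $A(y,w)$. Since $|s'|=t_z=|s|$, there is $d\in\{v,-v\}$ with $s'v=sd$. Comparing horizontal coordinates gives
\[ p_x-t_xv+sd=p_y+(s-t_y)w. \]
This is \eqref{eq:linear} with $\lambda=s-t_y$, and $\lambda\neq0$ because $z\neq y$.
\end{proof}

For fixed $y$, $w$ and $d$, the right side of \eqref{eq:linear} traces a punctured segment. We will choose $w$ so that this segment lies in a Nikodym set, and arrange that the left side lies outside that set.

\subsection{Scales and seeds}

We define rationals $\eps_n>0$, finite sets $\Theta_n$ and $D_n$, and polygons $N_n$ by recursion, starting with $\eps_0=1$. Given $\eps_n$, let $\Theta_n$ be the set of integer multiples of $\eps_n/10$ in $[0,1]$, and let
\[ D_n=\{\pm e(\theta):\theta\in\Theta_n\}. \]
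Take $N_n$ and $\eps_{n+1}\leq\eps_n/10$ such that:
\begin{enumerate}
\item[(N1)] $N=N_n$ and $\delta=\eps_{n+1}$ have the property in Lemma \ref{lem:step} for $D=D_n$, $\eps=\eps_n/5$ and $\rho=1/(n+1)$;
\item[(N2)] the closed $4\eps_{n+1}$-neighborhood $N_n^*$ of $N_n$ satisfies $|N_n^*|<2^{-n}/\#\Theta_n$.
\end{enumerate}
Such a pair exists, because the property in Lemma \ref{lem:step} persists when $\delta$ is decreased. We take the first such pair in a fixed enumeration, so no choice is used.

Enumerate all triples $(k,\sigma,i)$ with $k\geq1$, $\sigma\in2^k$ and $i<k$ as $(k_n,\sigma_n,i_n)$ for $n<\omega$, without repetitions and with $k_n$ nondecreasing. We call $k_n$ the \emph{level} of $n$. Note that $n\geq k_n-1$.

\begin{Def}
Let $x\in S$ and $r\in2^\omega$. We say that $x$ is \concept{$r$-clear at $n$} if
\[ p_x-t_xe(\theta)\notin N_n^*+\tau(r)\qquad\text{for all }\theta\in\Theta_n. \]
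Let $G_r$ be the set of $x\in S$ for which there are infinitely many $k$ such that $x$ is $r$-clear at every $n$ of level $k$.
\end{Def}

The relation $x\in G_r$ is Borel. It is essential that the next lemma holds for every point of $S$.

\begin{Lema}\label{lem:small}
For every $x\in S$, the set $\{r\in2^\omega:x\notin G_r\}$ is small.
\end{Lema}

\begin{proof}
By (N2), the set of $r$ such that $x$ is not $r$-clear at $n$ is closed and has measure less than $2^{-n}$. Let $F_k$ be the union of these sets over the finitely many $n$ of level $k$. Then $F_k$ is closed and has measure at most $2^{2-k}$. The set in question is $\bigcup_m\bigcap_{k\geq m}F_k$, and each of these intersections is closed and null.
\end{proof}

\subsection{Choosing an arch}

Let $\UU=(2^\omega)^\omega$. Fix a Borel injection $b\colon S\times\UU\to2^\omega$ and an enumeration $(B_i)_{i<\omega}$ of the rational open balls of $\RR^3$.

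\begin{Def}
A pair $(x,u)\in S\times\UU$ is \concept{admissible} if $x\in G_{u(j)}$ for some $j$. Its \concept{seed} is $u(j)$ for the least such $j$.
\end{Def}

Let $(x,u)$ be admissible with seed $r$. We define closed intervals $[0,1]=I_0\supseteq I_1\supseteq\cdots$, where $I_n$ has length $\eps_n$. Given $I_n$, let $I_n'$ be its leftmost subinterval of the form
\begin{equation}\label{eq:code}
[\,l\eps_n/5,\ (l+1)\eps_n/5\,],\qquad l\in\ZZ,\quad l\equiv2\,b(x,u)(n)\pmod4.
\end{equation}
Then apply one of the following two rules.
\begin{enumerate}
\item[(a)] If $\sigma_n=r\res k_n$ and $x\in B_{i_n}$, let $I_{n+1}=[\theta,\theta+\eps_{n+1}]$, where $\theta$ is the least element of $\Theta_n\cap I_n'$.
\item[(b)] Otherwise, let $r'=u(j)$ for the least $j$ with $u(j)\res k_n=\sigma_n$, and let $r'=r$ if there is no such $j$. Let $I_{n+1}$ be the leftmost closed subinterval of $I_n'$ of length $\eps_{n+1}$ such that
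\[ p_x-t_xd+\lambda(e(\varphi)-d)\in N_n+\tau(r') \]
whenever $d\in D_n$, $\varphi\in I_{n+1}$ and $1/(n+1)\leq|\lambda|\leq2$.
\end{enumerate}
In (a), the point $\theta$ is in the left half of $I_n'$, so $I_{n+1}\subseteq I_n'$. In (b), a suitable interval exists by (N1) applied to $z_d=p_x-t_xd-\tau(r')$. There is a leftmost one because $N_n$ is closed.

Let $\vartheta(x,u)$ be the only point of $\bigcap_nI_n$, and put
\[ A[x,u]=A\bigl(x,e(\vartheta(x,u))\bigr),\qquad \Phi(x,u,j)=C\bigl(x,e(\vartheta(x,u))\bigr)+(0,0,4j)\quad(j\in\ZZ). \]
We view a unit circle as a point of the Polish space $\RR^3\times\RR\mathrm P^2$, given by its center and its normal direction.

\begin{Lema}\label{lem:borel}
The set of admissible pairs is Borel, and $\Phi$ is a Borel injection.
\end{Lema}

\begin{proof}
Admissibility and the seed are Borel because the relation $x\in G_r$ is. In rule (b), the requirement on the left endpoint of $I_{n+1}$ is a closed condition on this endpoint, the points $z_d$ and the left endpoint of $I_n'$. Its least solution in $[0,1]$ is therefore a lower semicontinuous function of the other data. All remaining operations in the recursion are plainly Borel, so $\vartheta$ and $\Phi$ are Borel.

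The plane of $\Phi(x,u,j)$ determines $\vartheta(x,u)\in[0,1]$. The intervals \eqref{eq:code} with $l\equiv0$ are disjoint from those with $l\equiv2$. Thus $\vartheta(x,u)$ determines $b(x,u)$, and hence $(x,u)$. The height of the center then determines $j$.
\end{proof}

The next lemma is the main step of the construction.

\begin{Lema}\label{lem:separation}
Let $(x,u)$ and $(y,u')$ be admissible, with $x\neq y$. If the seed of $(x,u)$ belongs to $\ran(u')$, then
\[ A[x,u]\cap A[y,u']\subseteq\{y\}. \]
\end{Lema}

\begin{proof}
Let $r$ be the seed of $(x,u)$, and put $v=e(\vartheta(x,u))$ and $w=e(\vartheta(y,u'))$. Suppose that the conclusion fails, and take $d$ and $\lambda$ as in Lemma \ref{lem:linear}. Fix $i$ with $x\in B_i$ and $y\notin B_i$, and let $j_0$ be least with $u'(j_0)=r$. Since $x\in G_r$, we can find $k>i$ such that
\begin{itemize}
\item $x$ is $r$-clear at every $n$ of level $k$,
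\item $u'(j)\res k\neq r\res k$ for all $j<j_0$, and
\item $1/k\leq|\lambda|$.
\end{itemize}
Let $n$ be the index of the triple $(k,r\res k,i)$. Then $1/(n+1)\leq|\lambda|\leq2$.

At step $n$, the pair $(x,u)$ follows rule (a). So there is $\theta\in\Theta_n$ with $\|v-e(\theta)\|\leq\eps_{n+1}$. Since $d=\pm v$, there is also $d_0\in D_n$ with $\|d-d_0\|\leq\eps_{n+1}$.

At the same step, the pair $(y,u')$ follows rule (b), and it does so with $r'=r$. Hence
\[ z:=p_y-t_yd_0+\lambda(w-d_0)\in N_n+\tau(r). \]
By \eqref{eq:linear},
\[ \|p_x-t_xe(\theta)-z\|\leq t_x\|v-e(\theta)\|+(t_y+|\lambda|)\,\|d-d_0\|\leq4\eps_{n+1}. \]
Therefore $p_x-t_xe(\theta)\in N_n^*+\tau(r)$. This is impossible, as $x$ is $r$-clear at $n$.
\end{proof}

\subsection{From towers to partitions}

\begin{Def}
A \concept{tower} is a sequence $\mathbf u=(u_\alpha)_{\alpha<\kappa}$ of distinct elements of $\UU$, where $\kappa\leq\omega_1$, such that $\ran(u_\alpha)\subseteq\ran(u_\beta)$ whenever $\alpha<\beta$. We write $W(\mathbf u)=\bigcup_{\alpha<\kappa}\ran(u_\alpha)$.
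\end{Def}

\begin{Teo}[$\ZF$]\label{th:tower}
If there is a tower $\mathbf u$ such that $W(\mathbf u)$ is not small, then there is a partition of $\RR^3$ into unit circles.
\end{Teo}

\begin{proof}
By Lemma \ref{lem:small}, every $x\in S$ belongs to $G_r$ for some $r\in W(\mathbf u)$. Let $\alpha(x)$ be the least $\alpha$ such that $(x,u_\alpha)$ is admissible, and put $A_x=A[x,u_{\alpha(x)}]$. Then $x\in A_x$. Since the ranges of the $u_\alpha$ increase, Lemma \ref{lem:separation} gives
\begin{equation}\label{eq:sep}
x\neq y\ \text{ and }\ \alpha(x)\leq\alpha(y)\quad\Longrightarrow\quad A_x\cap A_y\subseteq\{y\}.
\end{equation}

Call $x$ a \emph{parent} of $y$ if $x\neq y$ and $y\in A_x$. In this case $\alpha(x)<\alpha(y)$, since otherwise \eqref{eq:sep} would give $y\in A_y\cap A_x\subseteq\{x\}$. Moreover, $y$ has at most one parent. Indeed, if $x\neq x'$ were parents of $y$ with $\alpha(x)\leq\alpha(x')$, then $y\in A_x\cap A_{x'}\subseteq\{x'\}$, which is false.

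So if we start at a point and repeatedly pass to the parent, we reach a point with no parent after finitely many steps. Call the number of steps the \emph{depth} of the starting point. Let $X$ be the set of points of even depth.

The arches $A_x$ with $x\in X$ cover $S$: a point of even depth lies on its own arch, and a point of odd depth lies on the arch of its parent. They are also pairwise disjoint. Indeed, let $x\neq y$ be in $X$ with $\alpha(x)\leq\alpha(y)$, and suppose that $A_x$ meets $A_y$. By \eqref{eq:sep}, $x$ is the parent of $y$. Then their depths differ by one, a contradiction.

By \eqref{eq:unfold}, the family
\[ \PP(\mathbf u)=\{\Phi(x,u_{\alpha(x)},j):x\in X,\ j\in\ZZ\} \]
is a PUC.
\end{proof}

\begin{Coro}[$\ZF$]\label{cor:inner}
Let $M$ be an inner model of $\ZFC+\CH$. If $2^\omega\cap M$ is not small, then there is a PUC. In particular, this holds if $2^\omega\cap M$ is not null or not meager.
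\end{Coro}

\begin{proof}
Working in $M$, list the reals in order type $\omega_1^M$. For each $\alpha<\omega_1^M$, choose an enumeration $u_\alpha\in\UU$ of the first $\omega+\alpha$ of them. This is a tower $\mathbf u$ with $W(\mathbf u)=2^\omega\cap M$.
\end{proof}

\section{Main application: a PUC and an invariant measure on all sets}\label{sec:main}

We first establish two regularity properties of $\PP(\mathbf u)$ and then describe the model. Throughout the section we assume $\DC$, and we keep the notation of the proof of Theorem \ref{th:tower}.

\subsection{Properties of the partition}

\begin{Prop}\label{prop:um}
If $\mathbf u$ is a tower and $W(\mathbf u)$ is not null, then $\PP(\mathbf u)$ is universally measurable.
\end{Prop}

\begin{proof}
It suffices to consider a Borel probability measure $\mu$ on $\RR^3$. Let $\nu$ be its image under $\pi$. By Lemma \ref{lem:small} and Fubini's theorem, $\nu(G_r)=1$ for almost every $r$. So this holds for some $r\in\ran(u_\beta)$ and some $\beta$.

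The set
\[ S_\beta=\{x\in S:\alpha(x)\leq\beta\}=\bigcup_jG_{u_\beta(j)} \]
is Borel, has $\nu$-measure $1$, and is closed under taking parents. Since $\beta$ is countable, the map $x\mapsto u_{\alpha(x)}$ is Borel on $S_\beta$. Hence so is the parent relation on $S_\beta$.

The points of $S_\beta$ of depth at least $k$ are the first coordinates of the tuples $(x_0,\dots,x_k)\in S_\beta^{k+1}$ in which each $x_{i+1}$ is the parent of $x_i$. These tuples form a Borel set on which the first projection is injective. By Theorem \ref{th:dst}(1), the depth is a Borel function on $S_\beta$, so $X\cap S_\beta$ is Borel. By the same theorem and Lemma \ref{lem:borel},
\[ \{\Phi(x,u_{\alpha(x)},j):x\in X\cap S_\beta,\ j\in\ZZ\} \]
is a Borel subfamily of $\PP(\mathbf u)$. It covers $\pi^{-1}[S_\beta]$, which has $\mu$-measure $1$.
\end{proof}

\begin{Coro}[$\ZFC$]\label{cor:CH}
If there is a nonnull set of reals of size $\aleph_1$, for instance if $\CH$ holds, then there is a universally measurable PUC.
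\end{Coro}

\begin{proof}
List the set in order type $\omega_1$, and form a tower by enumerating its infinite proper initial segments.
\end{proof}

For the coanalytic bound we need a tower in which each term knows its predecessors.

\begin{Lema}\label{lem:Ltower}
There are a tower $\mathbf u^L=(u_\alpha)_{\alpha<\omega_1^L}$ and Borel functions $f_n\colon\UU\to\UU$, for $n<\omega$, such that:
\begin{enumerate}
\item $W(\mathbf u^L)=2^\omega\cap L$;
\item the set $U=\{u_\alpha:\alpha<\omega_1^L\}$ is coanalytic;
\item $\{f_n(u_\alpha):n<\omega\}\setminus\{u_\alpha\}=\{u_\beta:\beta<\alpha\}$ for all $\alpha$.
\end{enumerate}
\end{Lema}

\begin{proof}
Write $\ZF^-$ for set theory without the power set axiom. Let $\Gamma$ be the set of $\gamma$ such that $L_\gamma\models\ZF^-$ and every element of $L_\gamma$ is definable in $L_\gamma$ without parameters. Then $\Gamma\subseteq\omega_1^L$.

The set $\Gamma$ is unbounded in $\omega_1^L$. Otherwise $\sup\Gamma$ would be definable in $L_{\omega_1^L}$. The definable elements of $L_{\omega_1^L}$ form a transitive elementary submodel, and by condensation this is some $L_\gamma$. We would have $\gamma\in\Gamma$ and $\gamma>\sup\Gamma$.

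For $\gamma\in\Gamma$, let $T_\gamma\in2^\omega$ code the theory of $L_\gamma$. These reals are distinct and belong to $L$. The set $\mathcal T=\{T_\gamma:\gamma\in\Gamma\}$ is coanalytic. Indeed, $T\in\mathcal T$ if and only if $T$ is a complete consistent extension of $\ZF^-+V=L$ whose model of definable elements, which is computable from $T$, is well-founded.

Enumerate the formulas with one free variable. Fix a Borel map $T\mapsto u^T\in\UU$ with $u^T(0)=T$ such that, for $T=T_\gamma$, the term $u^T(n+1)$ is the real defined in $L_\gamma$ by the $n$-th formula. If that formula does not define a real, the term is the zero real. Such a map exists because the digits of these reals can be read off from $T$. Let $u_\alpha=u^{T_\gamma}$, where $\gamma$ is the $\alpha$-th element of $\Gamma$.

If $\gamma'<\gamma$ are in $\Gamma$, then $T_{\gamma'}\in L_\gamma$. So we have a tower, and (1) holds. Item (2) holds because $u\in U$ if and only if $u(0)\in\mathcal T$ and $u=u^{u(0)}$.

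Finally, the formula ``$T$ is the theory of a pointwise definable level of $L$ satisfying $\ZF^-$'' defines in $L_\gamma$ the set $\{T_{\gamma'}:\gamma'\in\Gamma\cap\gamma\}$. Put $f_n(u)=u^{u(n+1)}$ if $u(0)$ contains the sentence saying that the $n$-th formula defines such a theory, and put $f_n(u)=u$ otherwise. Then (3) holds.
\end{proof}

\begin{Prop}\label{prop:coan}
If $2^\omega\cap L$ is not small, then $\PP(\mathbf u^L)$ is a coanalytic PUC.
\end{Prop}

\begin{proof}
It is a PUC by the proof of Theorem \ref{th:tower}. Let $Q$ be the Borel set of admissible pairs $(x,u)$ such that $(x,f_n(u))$ is not admissible whenever $f_n(u)\neq u$. For $u\in U$, we have $(x,u)\in Q$ if and only if $u=u_{\alpha(x)}$. Define a Borel relation on $Q$ by
\[ (x',u')\prec(x,u)\iff x\in A[x',u']\ \text{ and }\ u'=f_n(u)\neq u\text{ for some }n. \]

Suppose that $u\in U$ and $(x,u)\in Q$. Then $(x',u')\prec(x,u)$ holds exactly when $x'$ is the parent of $x$ and $u'=u_{\alpha(x')}$. So $x$ has depth $k$ if and only if there is exactly one $\prec$-descending chain of $k$ steps from $(x,u)$ and there is none of $k+1$ steps. The first condition is coanalytic by Theorem \ref{th:dst}(2), and the second is plainly coanalytic.

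Since $U$ is coanalytic, it follows that $\{(x,u_{\alpha(x)}):x\in X\}\times\ZZ$ is coanalytic. The family $\PP(\mathbf u^L)$ is the image of this set under the Borel injection $\Phi$, so it is coanalytic too.
\end{proof}

\subsection{The model}

Let $g$ be $\mathbf B$-generic over $L$, and let $\mathcal N=L(\RR)^{L[g]}$. This is a model of $\ZF+\DC+V=L(\RR)$ with the same reals as $L[g]$. The next proposition is due to Solovay (see \cite{Sac}). We include the argument in the form we need.

\begin{Prop}\label{prop:solovay}
In $\mathcal N$, Lebesgue measure on $\RR^d$ extends to a countably additive, isometry-invariant measure on all subsets of $\RR^d$. There is no nonprincipal ultrafilter on $\omega$ in $\mathcal N$.
\end{Prop}

\begin{proof}
Let $Y$ be $\RR^d$ or $2^\omega$, with its usual measure $\mu$. For a real $a$, let $R_a$ be the set of points of $Y$ which are random over $L[a]$.

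Every Borel set $B$ of positive measure meets every $R_a$. To see this, we may assume that $B$ is coded in $L[a]$. By Theorem \ref{th:forcing}(2) there is $y\in R_a$. The translates of $B$ by a fixed countable dense subgroup of $Y$ in $L$ cover a conull set. So a translate of $y$ by an element of this subgroup lies in $B\cap R_a$.

Next, for every $A\subseteq Y$ in $\mathcal N$ there are a real $a$ and a Borel set $B$ with
\begin{equation}\label{eq:borel}
A\cap R_a=B\cap R_a.
\end{equation}
Indeed, write $A=\{y:\mathcal N\models\chi(y,a,\gamma)\}$, with $a$ a real and $\gamma$ an ordinal. By Theorem \ref{th:forcing}(2), we have $y\in A$ if and only if $L[a,y]$ satisfies ``$\mathbf B$ forces that $L(\RR)\models\chi(y,a,\gamma)$''. Let $B$ represent the Boolean value of this statement about $y$ in random forcing over $L[a]$. Then \eqref{eq:borel} holds.

In $\mathcal N$, put $\bar\mu(A)=\mu(B)$ for any $a$ and $B$ as in \eqref{eq:borel}. This is well defined, because a Borel set disjoint from some $R_a$ is null. It clearly extends $\mu$. It is countably additive, because by $\DC$ a single real $a$ works for any sequence of sets. An isometry of $\RR^d$ or a translation of $2^\omega$ preserves $R_a$ once it is coded in $L[a]$. Hence it preserves $\bar\mu$.

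Suppose that $A\subseteq2^\omega$ is a nonprincipal ultrafilter. Then $A$ is invariant under finite changes, so $B$ is invariant modulo null sets. The zero-one law gives $\bar\mu(A)\in\{0,1\}$. But flipping all digits maps $A$ onto its complement, so $\bar\mu(A)=1/2$, a contradiction.
\end{proof}

\begin{Teo}\label{th:model}
The model $\mathcal N$ satisfies $\ZF+\DC+V=L(\RR)$ and the following statements.
\begin{enumerate}
\item There is a coanalytic, universally measurable partition of $\RR^3$ into unit circles.
\item For every $d$, Lebesgue measure extends to a countably additive, isometry-invariant measure on all subsets of $\RR^d$.
\item There is no well-ordering of the reals, Vitali set, Hamel basis, nonprincipal ultrafilter on $\omega$ or Banach--Tarski decomposition of the ball. The Hahn--Banach theorem fails.
\end{enumerate}
\end{Teo}

\begin{proof}
By Theorem \ref{th:forcing}(1), the set $2^\omega\cap L$ is not null in $L[g]$, and so it is not null in $\mathcal N$. Propositions \ref{prop:um} and \ref{prop:coan}, applied in $\mathcal N$ to $\mathbf u^L$, give (1).

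Proposition \ref{prop:solovay} gives (2) and the statement about ultrafilters. Item (2) excludes Vitali sets and Banach--Tarski decompositions by the usual computations of measure. A well-ordering of the reals or a Hamel basis would yield a Vitali set. Finally, the Hahn--Banach theorem implies the Banach--Tarski paradox in $\ZF$ \cite{Paw}.
\end{proof}

\section{PUCs in Cohen models}\label{sec:cohen}

The model of $\DC$ in \cite{Fat} is obtained by forcing first with $\mathbf C(\omega_1)$ and then with approximations to a PUC. Over $L$, the second forcing turns out to be unnecessary.

\begin{Teo}
\leavevmode
\begin{enumerate}
\item If $g$ is $\mathbf C(\omega_1)$-generic over $L$, then $L(\RR)^{L[g]}$ has a coanalytic PUC.
\item Let $g$ be $\mathbf C(\kappa)$-generic over $L$ for some $\kappa$, or $\mathbf B$-generic over $L$. Then every inner model of $\ZF$ contained in $L[g]$ has a PUC.
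\end{enumerate}
\end{Teo}

\begin{proof}
By Theorem \ref{th:forcing}(1), the set $2^\omega\cap L$ is not small in $L[g]$. A sequence of closed null sets covering it in an inner model would be coded by a real, and this real would code such a cover in $L[g]$. So $2^\omega\cap L$ is not small in any inner model of $L[g]$. Now (1) follows from Proposition \ref{prop:coan}, and (2) follows from Corollary \ref{cor:inner}.
\end{proof}

The model in (1) is a well-known model of $\ZF+\DC+\neg\mathsf{WO}(\RR)$, so (1) gives \cite[Theorem 2]{Fat}. The Cohen--Halpern--L\'evy model is an inner model of a $\mathbf C(\omega)$-generic extension of $L$, so (2) includes \cite[Theorem 3]{Fat}.

\section{Appendix}

We prove Lemma \ref{lem:nikodym} with a Perron tree written in coordinates.

\begin{proof}[Proof of Lemma \ref{lem:nikodym}]
Put $\rho=1/(6m)$ and $R=m+1$. For $n\geq1$ let $\Delta=1/(n\rho)$, and for $0\leq k\leq n$ let
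\[ a_k=-\frac1{2\rho}+k\Delta,\qquad\psi_k(\xi)=1+a_k\xi. \]
Let $\mathcal L_n$ be the compact family of affine functions
\[ f=\sum_{k<n}s_k2^{-k-1}\psi_k+s_n2^{-n}\psi_n,\qquad s_0,\dots,s_{n-1}\in\{-1,1\},\quad s_n\in[-1,1]. \]
Their slopes have absolute value at most $1/(2\rho)$.

\smallskip
\emph{Claim 1. If $0\leq\xi\leq\rho$ and $|y|\leq1/2$, then $f(\xi)=y$ for some $f\in\mathcal L_n$.}

We have $1/2\leq\psi_0(\xi)\leq\dots\leq\psi_n(\xi)$. Let $y_0=y$. For $k<n$, let $s_k=1$ if $y_k\geq0$ and $s_k=-1$ otherwise, and put $y_{k+1}=y_k-s_k2^{-k-1}\psi_k(\xi)$. If $|y_k|\leq2^{-k}\psi_k(\xi)$, then
\[ |y_{k+1}|\leq2^{-k-1}\psi_k(\xi)\leq2^{-k-1}\psi_{k+1}(\xi). \]
By induction, $y_n=s_n2^{-n}\psi_n(\xi)$ for some $s_n\in[-1,1]$. This proves the claim.

\smallskip
\emph{Claim 2. If $2\rho\leq|\xi|\leq R$, then $\{f(\xi):f\in\mathcal L_n\}$ has measure at most $8R\Delta$.}

Since $a_0\leq-1/\xi\leq a_n$, there is $k$ with $|a_k+1/\xi|\leq\Delta$. For $j\geq k$ we get
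\[ |\psi_j(\xi)|=|\xi|\,|a_j+1/\xi|\leq R\Delta(1+j-k). \]
So the terms of $f(\xi)$ with index at least $k$ have total absolute value at most
\[ \sum_{j\geq k}2^{-j}R\Delta(1+j-k)=4\cdot2^{-k}R\Delta. \]
The sum of the other terms takes at most $2^k$ values. The set is therefore covered by $2^k$ intervals of length $8\cdot2^{-k}R\Delta$, which proves the claim.

\smallskip
Use orthonormal coordinates in which $(1,0)$ is an interior point of $E$. Fix $\beta\in(0,1]$ such that $E$ contains every unit vector with positive first coordinate and slope in $[-\beta,\beta]$. Put $c=2\rho\beta<1$, and let
\[ P=[0,\rho]\times[-c/2,c/2],\qquad K_n=\{(\xi,cf(\xi)):f\in\mathcal L_n,\ 2\rho\leq|\xi|\leq R\}. \]
The set $K_n$ is compact, and by Claim 2 its area is at most $16R^2/(n\rho)$.

By Claim 1, every $z\in P$ lies on the graph of $cf$ for some $f\in\mathcal L_n$. The slope of this line is in $[-\beta,\beta]$, so it has a unit direction vector $v\in E$ with first coordinate at least $1/2$. If $1/m\leq|\lambda|\leq m$, then the first coordinate of $\lambda v$ has absolute value between $3\rho$ and $m$. So the first coordinate of $z+\lambda v$ has absolute value between $2\rho$ and $R$, and $z+\lambda v\in K_n$.

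Cover a fundamental square of the lattice $\ZZ^2$ by finitely many translates of $P$. Their number does not depend on $n$. Let $K$ be the image in $\TT$ of the union of the corresponding translates of $K_n$. Then $K$ has the required property, and $|K|<\eta$ when $n$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} L. Ambrosio, B. Kirchheim and A. Pratelli, \emph{Existence of optimal transport maps for crystalline norms}, Duke Math. J. 125 (2004), 207--241.

\bibitem{AFHP} D. Asimov, F. Frick, M. Harrison and W. Pegden, \emph{Unit sphere fibrations in Euclidean space}, Proc. Edinb. Math. Soc. (2024); arXiv:2210.13981.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{CC} J. H. Conway and H. T. Croft, \emph{Covering a sphere with congruent great-circle arcs}, Proc. Cambridge Philos. Soc. 60 (1964), 787--800.

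\bibitem{Dav} R. O. Davies, \emph{On accessibility of plane sets and differentiation of functions of two real variables}, Proc. Cambridge Philos. Soc. 48 (1952), 215--232.

\bibitem{Fal} K. J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. (3) 53 (1986), 48--64.

\bibitem{Fat} A. Fatalini, \emph{Partitions of $\RR^3$ into unit circles with no well-ordering of the reals}, arXiv:2501.03131 (2025).

\bibitem{Fre} D. H. Fremlin, \emph{Measure Theory}, Volumes 3 and 5, Torres Fremlin.

\bibitem{Ham} J. D. Hamkins, in the discussion \emph{Is it possible to partition $\RR^3$ into unit circles?}, MathOverflow, question 28647.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kun} K. Kunen, \emph{Random and Cohen reals}, in Handbook of Set-Theoretic Topology, North-Holland, 1984, 887--911.

\bibitem{Lar} D. G. Larman, \emph{A compact set of disjoint line segments in $E^3$ whose end set has positive measure}, Mathematika 18 (1971), 112--125.

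\bibitem{Mil} A. W. Miller, \emph{Infinite combinatorics and definability}, Ann. Pure Appl. Logic 41 (1989), 179--203.

\bibitem{Nik} O. Nikodym, \emph{Sur la mesure des ensembles plans dont tous les points sont rectilin\'eairement accessibles}, Fund. Math. 10 (1927), 116--168.

\bibitem{Paw} J. Pawlikowski, \emph{The Hahn--Banach theorem implies the Banach--Tarski paradox}, Fund. Math. 138 (1991), 21--22.

\bibitem{Sac} G. E. Sacks, \emph{Measure-theoretic uniformity in recursion theory and set theory}, Trans. Amer. Math. Soc. 142 (1969), 381--420.

\bibitem{Szu} A. Szulkin, \emph{$\RR^3$ is the union of disjoint circles}, Amer. Math. Monthly 90 (1983), 640--641.

\end{thebibliography}

\end{document}
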